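\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}

\title[SVDs for arbitrary quadratic evolutions]{Existence and singular-value decomposition of solution operators to arbitrary quadratic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
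We study the evolution generated by the Weyl quantization of an arbitrary complex polynomial of degree at most two, at an arbitrary complex time. If $K$ is the linear part of the Hamilton flow, we show that the weak solutions define a closed densely defined operator on $L^2(\R^n)$ exactly when $\overline{K}^{-1}K$ has no negative eigenvalue. This operator, bounded or not, is then a metaplectic unitary times the exponential of an explicit self-adjoint operator of degree at most two. We deduce its singular-value decomposition and determine when that decomposition is of harmonic oscillator type.
\end{abstract}

\maketitle

\section{Introduction}

Let $p(x,\xi)$ be a polynomial of degree at most two on $\R^{2n}$ with complex coefficients, let $q$ be its quadratic part, and let $P = p^w(x,D_x)$ be its Weyl quantization. We are interested in the problem
\begin{equation}\label{eq.evolution}
	\left\{\begin{array}{l} \partial_t u(t,x) + Pu(t,x) = 0,
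	\\ u(0,x) = u_0(x) \in L^2(\R^n), \end{array}\right.
\end{equation}
for $t \in \C$. Our aim is to decide, with no hypothesis on $p$ or $t$, whether its weak solutions define a closed operator, and to find the singular-value decomposition of that operator whenever they do.

Aleman and Viola \cite{AV1} treated $P = \frac12\sum m_{jk}A_k^*A_j$, where $A_j = \partial_{x_j}+x_j$. They proved that, for every $t\in\C$, the solution map on the span of the Hermite functions has a closed extension $\exp(-tP)$, and that
\begin{equation}\label{eq.AV}
	\cU_1\exp(-tP)\,\cU_2^* = \exp\Big(\frac12\sum_{j=1}^n(\log\sigma_j)(x_j^2-\partial_{x_j}^2-1)\Big).
\end{equation}
Here $\cU_1,\cU_2$ are unitary and the $\sigma_j$ are the singular values of $e^{-tM}$, $M=(m_{jk})$. In \cite{AV2} they constructed closed solution operators for the larger class of supersymmetric quadratic operators and characterized their boundedness.

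For other generators, the decompositions we know of rest on positivity of the Hamilton flow. Viola \cite{Vi} found the singular-value decomposition and the norm for polynomials of degree two when the flow is strictly positive, which is the compact case. He set aside the non-strict case and suggested that one might go beyond positivity altogether. Alphonse and Bernier \cite{AB} obtained the polar decomposition for $p=q$ with $\Re q\geq 0$ and $t\geq 0$. Positive linear canonical transformations correspond to the oscillator semigroup, whose structure and polar decomposition are studied in \cite{Ol, Howe, Ho95, GRT}. Giacchi \cite{Gi} recently showed that they are the only complex symplectic matrices which admit a bounded intertwining operator. Here we remove positivity, and we replace it by a condition which is both necessary and sufficient.

To state it, let $\sigma((x,\xi),(y,\eta)) = \xi\cdot y - x\cdot\eta$ and let $H_p = (\partial_\xi p,-\partial_x p)$ be the Hamilton vector field, a matrix when $p$ is a quadratic form. We keep track of linear and constant terms by adding a pair of variables $(x_0,\xi_0)$. Let $\hat H_p$ be the Hamilton matrix of the quadratic form $x_0^2\,p(x/x_0,\xi/x_0)$ on $\C^{2n+2}$, and put
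\[
	\kappa_t = \exp(-itH_p), \qquad K_t = \exp(-itH_q), \qquad \hat K_t = \exp(-it\hat H_p).
\]
If $e$ is the unit vector in the $\xi_0$ direction, then $p\mapsto \hat H_p$ is a bijection onto the Hamilton matrices which annihilate $e$. These form the Lie algebra of
\[
	\cJ = \{\hat K\in \operatorname{Sp}(2n+2,\C) \::\: \hat Ke = e\}.
\]
Each $\hat K\in\cJ$ preserves $x_0=\sigma(e,\cdot)$. It therefore induces an affine canonical transformation $\kappa$ of $\{x_0=1\}/\C e\simeq\C^{2n}$, whose linear part we call $K$, and $\Spec\hat K = \Spec K\cup\{1\}$. The matrix $\hat K_t$ induces $\kappa_t$ and $K_t$.

As in \cite{AV1, AV2}, weak solutions are first defined on polynomial multiples of a Gaussian; see also \cite{LST}. By a Gaussian we mean $g=e^{i\varphi}$, where $\varphi(x)$ is a complex polynomial of degree at most two. Let
\[
	L_g = \{(x,\varphi''x)\::\: x\in\C^n\}, \qquad h(X,Y) = -i\sigma(X,\overline Y).
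\]
A Lagrangian subspace of $\C^{2n}$ is \emph{positive} (resp.\ \emph{negative}) if the Hermitian form $h$, which has signature $(n,n)$, is positive (resp.\ negative) definite on it. We have $g\in L^2$ if and only if $L_g$ is positive, and every positive Lagrangian is some $L_g$.

Let $\tau$ be the Hessian of $x_0^2\varphi(x/x_0)$, and write $\hat K\in\cJ$ in blocks $\left(\begin{smallmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{smallmatrix}\right)$ of size $n+1$. With $\tau' = (\mathsf C+\mathsf D\tau)(\mathsf A+\mathsf B\tau)^{-1}$, we set
\begin{equation}\label{eq.action}
	(\hat K\cdot g)(x) = \pm\det(\mathsf A+\mathsf B\tau)^{-1/2}\exp\Big(\frac i2\tau'(1,x)\cdot(1,x)\Big).
\end{equation}
This is defined exactly when $KL_g$ is a graph over the $x$ variables, and then $L_{\hat K\cdot g}=KL_g$. Adding a constant to $\varphi$ moves the graph of $\tau$ by a matrix $\exp \hat H_c$, $c\in\C$, which commutes with $\cJ$, so \eqref{eq.action} commutes with multiplication by scalars. Since $\hat K$ maps the graph of $\tau$ to that of $\tau'$ and the determinants multiply,
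\begin{equation}\label{eq.cocycle}
	\hat K'\cdot(\hat K\cdot g) = \pm(\hat K'\hat K)\cdot g
\end{equation}
whenever the left-hand side is defined.

The two-valued function $g_t=\hat K_t\cdot g$ is holomorphic in $t$ off a discrete set, and it satisfies $(\partial_t+P)g_t=0$. Indeed, this is the classical propagation formula for Gaussians \cite[Ch.~4]{Fo} in dimension $n+1$, continued analytically in $\tau$ and in the Hamiltonian and restricted to $x_0=1$. For any polynomial $b(x,\xi)$ we have $[P,b^w]=-i(H_pb)^w$, so
\[
	u(t) = (b\circ\kappa_t^{-1})^wg_t
\]
solves the equation with $u(0)=b^wg$. Its derivatives at $t=0$ are $(-P)^ku(0)$, so $u(t)$ depends only on $u(0)$ and on the branch of $g_t$.

We say that $g$ is \emph{adapted} to $(p,t)$ if $L_g$ and $K_tL_g$ are both positive, that is, if $g$ and $g_t$ belong to $L^2$. We then have a densely defined solution map on $L^2(\R^n)$,
\[
	T_{t,g} : b^wg\mapsto(b\circ\kappa_t^{-1})^wg_t, \qquad \Dom T_{t,g} = E_g := \C[x]\,g,
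\]
determined up to one overall sign. For the operators of \cite{AV1} and $g=e^{-x^2/2}$, it is the solution map on the span of the Hermite functions.

\begin{example}\label{ex.intro}
Two operators on $L^2(\R)$ show what may happen outside the class of \cite{AV1}. The rotated harmonic oscillator
\[
	P_\theta = \tfrac12(e^{-i\theta}D_x^2+e^{i\theta}x^2), \qquad 0<|\theta|<\pi/2,
\]
has closed solution operators at all times, but at some times they have no singular vectors. The operator $P=\frac12(\partial_x+x)^2$ preserves the span of the Hermite functions, but the solution map on this span is closable only for $|t|<1$.
\end{example}

\section{Results}

When $b$ is a real polynomial of degree at most two, $b^w$ is essentially self-adjoint on the Schwartz space $\cS$, and we use the same symbol for its closure. We call any finite product of the unitary operators $e^{-ib^w}$ \emph{metaplectic}; this includes phase-space translations and scalars of modulus one. We write $\Log$ for the principal matrix logarithm. For $\hat K\in\cJ$, let
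\[
	N = \overline K^{-1}K, \qquad \hat N = \overline{\hat K}^{\,-1}\hat K,
\]
and consider the condition
\begin{equation}\label{eq.condition}
	\Spec N\cap(-\infty,0) = \emptyset.
\end{equation}
Our main result is that this condition alone decides whether there is a solution operator, and that $\hat N$ gives its modulus.

\begin{theorem}\label{thm.main}
Let $p$ be any complex polynomial of degree at most two, fix $t\in\C$, and let $\hat K=\hat K_t$.
\begin{enumerate}[(i)]
\item Suppose that \eqref{eq.condition} holds. Then
\begin{equation}\label{eq.def.a}
	\hat H_a = \frac i2\Log\hat N
\end{equation}
defines a real polynomial $a$ of degree at most two. There exist Gaussians adapted to $(p,t)$, and there is a metaplectic operator $\cU$ such that, for every adapted $g$, the operator $T_{t,g}$ is closable and
\begin{equation}\label{eq.SVD}
	\overline{T_{t,g}} = \pm\,\cU\exp(-a^w).
\end{equation}
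\item Suppose that \eqref{eq.condition} fails. Then for every adapted $g$, if there is one, the graph of $T_{t,g}$ is dense in $L^2(\R^n)\times L^2(\R^n)$.
\end{enumerate}
\end{theorem}

\begin{remark*}
In case (i) we denote the operator \eqref{eq.SVD}, which is defined up to sign, by $\exp(-tP)$. The positive operator $\exp(-a^w)$ is defined by the spectral theorem, and \eqref{eq.SVD} includes equality of domains. Putting $a$ in real symplectic normal form turns \eqref{eq.SVD} into a singular-value decomposition like \eqref{eq.AV}; see Corollaries \ref{cor.normal} and \ref{cor.harmonic}.
\end{remark*}

The second theorem shows that neither the condition nor the operator is an artifact of working with Gaussians. Let $\cG$ be the Gelfand--Shilov space $S^{1/2}_{1/2}$. For our purposes it is the set of $u\in\cS$ for which there is $C$ such that
\begin{equation}\label{eq.GS}
	\|\ell_1^w\cdots\ell_k^wu\|\leq C^{k+1}\sqrt{k!}
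\end{equation}
for all $k\geq0$ and all $\ell_j\in\{1,x_1,\dots,x_n,\xi_1,\dots,\xi_n\}$.

\begin{theorem}\label{thm.rigid}
Let $\hat K\in\cJ$, let $u,w\in\cG\setminus\{0\}$ be arbitrary, and let $\Gamma$ be the closure in $L^2\times L^2$ of
\[
	\Gamma_0 = \left\{\left(b^wu,\,(b\circ\kappa^{-1})^ww\right)\::\: b\in\C[x,\xi]\right\}.
\]
Then either $\Gamma = L^2\times L^2$, or \eqref{eq.condition} holds and $\Gamma$ is the graph of $c\,\cU\exp(-a^w)$ for some $c\in\C\setminus\{0\}$. Here $a$ is given by \eqref{eq.def.a} and $\cU$ is a metaplectic operator depending only on $\hat K$.
\end{theorem}

Thus, when \eqref{eq.condition} fails, no closable operator can satisfy the Egorov relation for $\kappa$, even on a single vector of $\cG$ with nonzero image in $\cG$.

The use of $\overline K^{-1}K$ to compute the modulus comes from the positive case \cite{Vi, AB}. The matrix factorization \eqref{eq.polar} below is an instance of the generalized polar decomposition \cite{HMT}. The restriction \eqref{eq.strip} to a strip of width $\pi$ is familiar from the holomorphic extension of orbits of analytic vectors in unitary representations \cite{KS, Kr, BN}.

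We prepare the proofs with some standard facts; see \cite{Fo}. For a complex affine canonical transformation $\kappa$, the map $b^w\mapsto(b\circ\kappa^{-1})^w$ is an automorphism of the algebra of polynomial differential operators. For affine $\ell$ we have $(\ell^k)^w=(\ell^w)^k$. The real matrices in $\cJ$ form a connected group, so each such matrix $\hat U$ is a product of matrices $\exp\hat H_b$ with $b$ real. If $\hat U$ induces the affine map $\upsilon$, the corresponding product $\cU$ of the operators $e^{-ib^w}$ satisfies
\begin{equation}\label{eq.metaplectic}
	\cU b^w\cU^* = (b\circ\upsilon^{-1})^w, \qquad \cU g = \pm\hat U\cdot g
\end{equation}
for all polynomials $b$ and all Gaussians $g\in L^2$. These relations determine $\cU$ up to sign.

Suppose now that \eqref{eq.condition} holds. Since $\overline{\hat N}=\hat N^{-1}$, the matrix $\Log\hat N$ is purely imaginary. Since $\hat N\in\cJ$, it is a Hamilton matrix annihilating $e$. Hence \eqref{eq.def.a} defines a real polynomial $a$. The matrix $\hat U=\hat K\hat N^{-1/2}\in\cJ$ is real, because its conjugate is $(\hat K\hat N^{-1})\hat N^{1/2}$. Therefore
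\begin{equation}\label{eq.polar}
	\hat K = \hat U\exp(-i\hat H_a),
\end{equation}
and in both theorems $\cU$ is the operator attached to this $\hat U$. We write $\chi_z=\exp(zH_a)$ for $z\in\C$, so that $\kappa=\upsilon\circ\chi_{-i}$. The Hamilton matrix $H=\frac i2\Log N$ of the quadratic part of $a$ is real, and
\begin{equation}\label{eq.strip}
	\Spec H\subset\{|\Re\lambda|<\pi/2\}.
\end{equation}
Finally, $\cD$ denotes the space of vectors with compact spectral support for $a^w$. It is a core for each $e^{za^w}$, and each $e^{za^w}$ maps it onto itself.

The first lemma collects standard properties of analytic vectors \cite{Ne}.

\begin{lemma}\label{lem.analytic}
\begin{enumerate}[(i)]
\item If $B$ is self-adjoint and $V$ is a $B$-invariant space of analytic vectors for $B$, then $\overline V$ is invariant under all bounded Borel functions of $B$.
\item The space $\cG$ contains the Gaussians in $L^2$, and it is invariant under metaplectic operators and polynomial differential operators. Its elements are analytic vectors for $b^w$ whenever $b$ is real of degree at most two.
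\item If $u\in\cG\setminus\{0\}$, then $\{b^wu : b\in\C[x,\xi]\}$ is dense in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\in V$ and $f\perp V$, the real-analytic function $s\mapsto\langle e^{isB}v,f\rangle$ vanishes to infinite order at $0$. So $\overline V$ is invariant under the group $e^{isB}$, which gives (i).

The invariance in (ii) follows from \eqref{eq.GS} and \eqref{eq.metaplectic}. The action of creation and annihilation operators on Hermite functions shows that $e^{-x^2/2}\in\cG$, and every Gaussian in $L^2$ is a multiple of a metaplectic image of this one. For $u\in\cG$ and $b$ of degree at most two, $\|(b^w)^ku\|\leq C^{k+1}\sqrt{(2k)!}\leq(2C)^{k+1}k!$ for some $C$.

By (i) and (ii), the closure of the space in (iii) is invariant under $e^{i\ell^w}$ for all real linear $\ell$. These operators act irreducibly on $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rigid}]
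The space $\Gamma_0$ lies in $\cG\times\cG$ and is invariant under $b^w\oplus(b\circ\kappa^{-1})^w$ for every polynomial $b$. By Lemma \ref{lem.analytic}, its projections on the two factors are dense. A bar over a polynomial or an affine map will denote conjugation of its coefficients.

\emph{Suppose first that $N$ has an eigenvalue $-\lambda<0$.} We separate the two factors of $L^2\times L^2$ by the sign of a self-adjoint operator. The map $\ell\mapsto\ell\circ\overline\kappa^{-1}\circ\kappa$ on affine functions fixes the constants, and modulo constants it is the transpose of $N$. So it has a nonconstant eigenfunction $\ell$ with eigenvalue $-\lambda$. Setting $m=\ell\circ\kappa^{-1}$, we get $\ell\circ\overline\kappa^{-1}=-\lambda m$. Conjugating gives $\overline\ell\circ\kappa^{-1}=-\lambda\overline m$, and hence
\[
	(\ell\overline\ell)\circ\kappa^{-1} = -\lambda\,m\overline m.
\]
Thus $\Gamma_0$ is invariant under the self-adjoint operator
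\[
	B = (\ell\overline\ell)^w\oplus\left(-\lambda(m\overline m)^w\right),
\]
and it consists of analytic vectors for $B$.

For $f\in\cS$, and by closure for $f\in\Dom(\ell\overline\ell)^w$,
\[
	\langle(\ell\overline\ell)^wf,f\rangle = \|(\Re\ell)^wf\|^2+\|(\Im\ell)^wf\|^2.
\]
One of $\Re\ell$ and $\Im\ell$ is nonconstant, and its quantization is unitarily equivalent to multiplication by $x_1$. So $(\ell\overline\ell)^w$ is nonnegative with trivial kernel, and the same is true of $(m\overline m)^w$. The spectral projection $1_{(0,\infty)}(B)$ is therefore the projection on the first factor. By Lemma \ref{lem.analytic} it preserves $\Gamma$, and it follows that $\Gamma=L^2\times L^2$.

\emph{Suppose next that \eqref{eq.condition} holds and that $\Gamma\neq L^2\times L^2$.} Replacing $w$ by $\cU^*w$, we may assume that $\kappa=\chi_{-i}$ and $\cU=1$. We claim that
\begin{equation}\label{eq.key}
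	\langle u',e^{-a^w}\psi\rangle\,\langle e^{a^w}\psi',f_1\rangle = \langle w',\psi\rangle\,\langle\psi',f_2\rangle
\end{equation}
for all $(u',w')\in\Gamma_0$, all $(f_1,-f_2)\in\Gamma^\perp$ and all $\psi,\psi'\in\cD$.

For complex affine functions $\ell$, define
\[
	F_1(\ell) = \sum_{k\geq0}\frac{\langle(i\ell^w)^ku',f_1\rangle}{k!}, \qquad
	F_2(\ell) = \sum_{k\geq0}\frac{\langle(i\ell^w)^kw',f_2\rangle}{k!}.
\]
By \eqref{eq.GS} these are entire functions of $\ell$, bounded by $Ce^{C|\ell|^2}$. Since $(f_1,-f_2)\perp\Gamma_0$, comparing the series term by term gives $F_1(\ell\circ\kappa)=F_2(\ell)$.

Let $\mathcal L\simeq\R^{2n}$ be the space of real linear forms, and let $W(v,f)(\ell)=\langle e^{i\ell^w}v,f\rangle$ for $\ell\in\mathcal L$. Moyal's identity \cite[Ch.~1]{Fo} reads
\begin{equation}\label{eq.Moyal}
	\langle W(v,f),W(\psi,\psi')\rangle_{L^2(\mathcal L)} = (2\pi)^n\langle v,\psi\rangle\langle\psi',f\rangle.
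\end{equation}
Put $\Phi_z(\ell)=F_1(\ell\circ\chi_z)$ for $\ell\in\mathcal L$ and $z\in\C$. For real $s$ we have $(\ell\circ\chi_s)^w=e^{isa^w}\ell^we^{-isa^w}$ and $\chi_{s-i}=\chi_s\circ\kappa$, so
\begin{equation}\label{eq.edges}
	\Phi_s = W(e^{-isa^w}u',e^{-isa^w}f_1), \qquad \Phi_{s-i} = W(e^{-isa^w}w',e^{-isa^w}f_2).
\end{equation}
By \eqref{eq.Moyal}, there is $C_0$ such that $\|\Phi_z\|_{L^2(\mathcal L)}\leq C_0$ on both edges of the strip $\Sigma=\{-1\leq\Im z\leq0\}$.

Since $\Spec\hat H_a=\Spec H\cup\{0\}$, by \eqref{eq.strip} there is $\rho<\pi/2$ such that $|\ell\circ\chi_z|\leq Ce^{\rho|\Re z|}|\ell|$ for $z\in\Sigma$. For $\phi\in C_c(\mathcal L)$, the entire function $z\mapsto\int\Phi_z\overline\phi$ is therefore bounded on $\Sigma$ by
\[
	C_\phi\exp\left(C_\phi\,e^{2\rho|\Re z|}\right).
\]
As $2\rho<\pi$ and $\Sigma$ has width one, the Phragm\'en--Lindel\"of principle bounds it by $C_0\|\phi\|_{L^2}$. Hence $\|\Phi_z\|_{L^2(\mathcal L)}\leq C_0$ throughout $\Sigma$. By density, $z\mapsto\langle\Phi_z,\phi\rangle$ is continuous on $\Sigma$ and holomorphic in its interior for every $\phi\in L^2(\mathcal L)$.

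By \eqref{eq.Moyal} and \eqref{eq.edges},
\[
	\langle\Phi_z,W(\psi,\psi')\rangle = (2\pi)^n\langle u',e^{i\overline za^w}\psi\rangle\langle e^{iza^w}\psi',f_1\rangle
\]
for real $z$. The right-hand side is entire, so equality holds on $\Sigma$. At $z=-i$ this is \eqref{eq.key}.

Now fix a nonzero $(f_1,-f_2)\in\Gamma^\perp$. The first projection of $\Gamma_0$ is dense, so $f_2\neq0$, and we may fix $\psi'\in\cD$ with $\langle\psi',f_2\rangle\neq0$. Then \eqref{eq.key} gives a constant $c$ such that
\[
	\langle w',\psi\rangle = c\,\langle u',e^{-a^w}\psi\rangle, \qquad (u',w')\in\Gamma_0,\quad\psi\in\cD,
\]
and $c\neq0$ because $w\neq0$. Since $\cD$ is a core for the self-adjoint operator $e^{-a^w}$, this says that $\Gamma$ is contained in the graph of $ce^{-a^w}$.

Conversely, apply \eqref{eq.key} to $(u,w)$ and to some $\psi$ with $\langle w,\psi\rangle\neq0$. We obtain $\langle e^{a^w}\psi',f_1\rangle=c\langle\psi',f_2\rangle$ for every $(f_1,-f_2)\in\Gamma^\perp$ and every $\psi'\in\cD$. So $\Gamma$ contains the pairs $(e^{a^w}\psi',c\psi')$, which are dense in the graph of $ce^{-a^w}$.
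\end{proof}

It remains to show that, under \eqref{eq.condition}, adapted Gaussians exist and fall under the second alternative of Theorem \ref{thm.rigid}. This rests on linear algebra. In the next lemma, part (i) uses the norm minimization of Kempf and Ness \cite{KN}. Part (ii) adapts to an indefinite form the representation of geometric means by harmonic means \cite{KA}.

\begin{lemma}\label{lem.Lagrangian}
Let $H$ be a real Hamilton matrix satisfying \eqref{eq.strip}.
\begin{enumerate}[(i)]
\item There is a positive Lagrangian $L$ such that $e^{-iH}L$ is positive.
\item For every such $L$, the Lagrangian $e^{-izH}L$ is positive whenever $0\leq\Re z\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any real Hamilton matrix $H'$ and any real $s$, the matrix $e^{sH'}$ preserves $h$, and
\begin{equation}\label{eq.h.flow}
	h(e^{-isH'}X,e^{-isH'}Y) = h(e^{-2isH'}X,Y).
\end{equation}

(i) The set of real Hamilton matrices for which the conclusion holds is open and invariant under conjugation by $\operatorname{Sp}(2n,\R)$. So it is enough to treat one matrix in the closure of the conjugacy class of $H$. Let $H_0$ minimize the Hilbert--Schmidt norm on this closure; it has the same spectrum as $H$. For every real symmetric Hamilton matrix $Z$,
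\[
	0 = \frac{d}{ds}\Big|_{s=0}\|e^{sZ}H_0e^{-sZ}\|_{HS}^2 = 2\tr\left(Z[H_0,H_0^\top]\right).
\]
Taking $Z=[H_0,H_0^\top]$ shows that $H_0$ is normal. Its antisymmetric part $R$ and its symmetric part $S$ are therefore commuting real Hamilton matrices, and $\|S\|<\pi/2$.

With $J(x,\xi)=(\xi,-x)$ we have $h(X,Y)=\langle X,-iJY\rangle$. Let $L_0=\ker(J-i)=\{(x,ix)\}$. The matrix $R$ commutes with $J$, so it preserves $L_0$. The matrix $S$ anticommutes with $J$, so its odd powers map $L_0$ into $L_0^\perp$. Thus $e^{\pm iH_0/2}L_0=e^{\pm iS/2}L_0$, and for $X\in L_0\setminus\{0\}$,
\[
	h(e^{\pm iS/2}X,e^{\pm iS/2}X) = \langle e^{\pm iS}X,X\rangle = \langle(\cos S)X,X\rangle>0.
\]
So $L=e^{iH_0/2}L_0$ has the required property for $H_0$.

(ii) It suffices to take $z=s\in(0,1)$. Let $N=e^{-2iH}$. By \eqref{eq.strip}, $N$ has no negative eigenvalue and its principal powers are $N^s=e^{-2isH}$. By \eqref{eq.h.flow}, $N$ is self-adjoint for $h$, and we know that $h(X,X)>0$ and $h(X,NX)>0$ for $X\in L\setminus\{0\}$. We must show that $h(X,N^sX)>0$.

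For $r\geq0$, the Hermitian form $h_r(Y,Y')=h((1+rN^{-1})Y,Y')$ is nondegenerate, so by continuity its signature is $(n,n)$. Using $\overline N=N^{-1}$ and $h(\overline X,\overline Y)=-h(Y,X)$, we find
\[
	h_r(\overline X,\overline X) = -h(X,X)-r\,h(X,NX)<0, \qquad X\in L\setminus\{0\}.
\]
Hence $h_r$ is positive definite on the $h_r$-orthogonal complement of $\overline L$. Since $L$ is Lagrangian, this complement is $(1+rN^{-1})^{-1}L$. In other words,
\[
	h(X,N(r+N)^{-1}X)>0, \qquad X\in L\setminus\{0\},\quad r\geq0.
\]
The conclusion follows from
\[
	N^s = \frac{\sin\pi s}{\pi}\int_0^\infty r^{s-1}N(r+N)^{-1}\,dr. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
If $g$ is adapted, the graph of $T_{t,g}$ is the space $\Gamma_0$ of Theorem \ref{thm.rigid} with $u=g$ and $w=g_t$. This proves (ii).

Assume \eqref{eq.condition}. By \eqref{eq.polar}, $K=Ue^{-iH}$ with $U$ real. So $g$ is adapted if and only if $L_g$ and $e^{-iH}L_g$ are positive, and such $g$ exist by Lemma \ref{lem.Lagrangian}(i). Fix any adapted $g$. By Lemma \ref{lem.Lagrangian}(ii),
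\[
	g^z = \exp(-iz\hat H_a)\cdot g
\]
is a Gaussian in $L^2$ for $0\leq\Re z\leq1$. We take the continuous branch with $g^0=g$.

For a polynomial $b$, the function $v(z)=(b\circ\chi_{-iz}^{-1})^wg^z$ is holomorphic near this strip with values in $\cS$, and $\partial_zv+a^wv=0$. Hence $v(is)=e^{-isa^w}b^wg$ for real $s$. For $\psi\in\cD$, the identity
\[
	\langle v(z),\psi\rangle = \langle b^wg,e^{-\overline za^w}\psi\rangle
\]
therefore extends from the imaginary axis to the strip. At $z=1$ it shows that $b^wg\in\Dom e^{-a^w}$ and $e^{-a^w}b^wg=v(1)$. By \eqref{eq.cocycle}, \eqref{eq.metaplectic} and \eqref{eq.polar},
\[
	\cU e^{-a^w}b^wg = (b\circ\kappa_t^{-1})^w\,\cU g^1 = \pm(b\circ\kappa_t^{-1})^wg_t,
\]
with a sign independent of $b$. Thus $T_{t,g}\subset\pm\cU e^{-a^w}$, and in particular its graph is not dense. By Theorem \ref{thm.rigid} its closure is $c\,\cU e^{-a^w}$, and necessarily $c=\pm1$.
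\end{proof}

We note for later use that the construction respects adjoints. Replacing $(p,t)$ by $(\overline p,\overline t)$ replaces $\hat K$ by $\overline{\hat K}^{\,-1}=\exp(-i\hat H_a)\hat U^{-1}$. Thus $\hat N$, $\hat U$ and $a$ become $\hat U\hat N\hat U^{-1}$, $\hat U^{-1}$ and $a\circ\upsilon^{-1}$. In all cases the new $N$ is $KNK^{-1}$, so \eqref{eq.condition} holds for both pairs or for neither. When it holds, with $P^*=\overline p^w$,
\begin{equation}\label{eq.adjoint}
	\exp(-tP)^* = \pm\exp(-\overline tP^*).
\end{equation}

We turn to consequences. In the first three we assume \eqref{eq.condition}. We begin with the explicit singular-value decomposition, in which two new kinds of factor join the harmonic oscillator.

\begin{corollary}\label{cor.normal}
Suppose that $p=q$ and that $N$ is diagonalizable. Then there are metaplectic operators $\cU_1,\cU_2$ such that
\[
	\cU_1\exp(-tP)\,\cU_2^* = \exp\Big(-\sum_ja_j^w\Big).
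\]
The forms $a_j$ depend on disjoint sets of variables, and each is one of the following, with $\lambda\in\R$ and $0<\vartheta<\pi/2$:
\[
	\begin{array}{l|l}
	a_j & \text{eigenvalues of }N\\ \hline
	\frac\lambda2(x^2+\xi^2) & e^{\pm2\lambda}\\
	\vartheta x\xi & e^{\pm2i\vartheta}\\
	\vartheta(x_1\xi_1+x_2\xi_2)+\lambda(x_1\xi_2-x_2\xi_1) & e^{\pm2\lambda\pm2i\vartheta}.
	\end{array}
\]
\end{corollary}

\begin{proof}
Here $\hat K$ is the direct sum of $K$ and the identity, so $a$ is the quadratic form with the diagonalizable Hamilton matrix $H$. By Williamson's classification (\cite{Wi}, \cite[Sec.~3]{Ho95}), such a form is, in suitable real symplectic coordinates, a direct sum of forms of the three listed types with $\vartheta>0$. Their Hamilton matrices have eigenvalues $\pm i\lambda$, $\pm\vartheta$ and $\pm\vartheta\pm i\lambda$. Now use \eqref{eq.strip}, \eqref{eq.metaplectic} and $N=e^{-2iH}$.
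\end{proof}

\begin{remark*}
The operator $\exp(-\vartheta(x\xi)^w)$ is the complex dilation $u\mapsto e^{i\vartheta/2}u(e^{i\vartheta}x)$. When $N$ is not diagonalizable, the same statement holds with the remaining normal forms of \cite{Wi} added to the list.
\end{remark*}

\begin{corollary}\label{cor.harmonic}
The following are equivalent.
\begin{enumerate}[(i)]
\item The modulus of $\exp(-tP)$ has an eigenvector.
\item The matrix $N$ is diagonalizable with positive eigenvalues, and $a$ has a real critical point. (The latter is automatic if $p=q$ or if $1\notin\Spec N$.)
\item Up to a positive constant factor, \eqref{eq.AV} holds for some metaplectic $\cU_1,\cU_2$ and some $\sigma_j>0$.
\end{enumerate}
In this case $\Spec N=\{\sigma_j^{\pm2}\}_{j=1}^n$.
\end{corollary}

\begin{proof}
Assume (i), and let $\psi$ be a normalized eigenvector of $a^w$. The function $G(\ell)=\langle e^{i\ell^w}\psi,\psi\rangle$ of a real affine $\ell$ is invariant under $\ell\mapsto\ell\circ\chi_s$ for $s\in\R$, and $G(\ell+c)=e^{ic}G(\ell)$. On $\mathcal L$ it is continuous and tends to zero at infinity. So $\{\ell\in\mathcal L:|G(\ell)|>1/2\}$ is a bounded neighborhood of $0$ which is invariant under $\ell\mapsto\ell\circ e^{sH}$. Thus $e^{sH}$ is bounded, and $H$ is diagonalizable with imaginary eigenvalues.

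Write $H_a(X)=HX+Y$. If $\ell\in\mathcal L$ is small and $\ell\circ H=0$, then $\ell\circ\chi_s=\ell+s\ell(Y)$ and $G(\ell)\neq0$, which forces $\ell(Y)=0$. So $Y$ is in the range of $H$, and $a$ has a critical point. This gives (ii).

Under (ii), a translation and the normal form used above bring $a$ to the form $\text{const}+\frac12\sum\lambda_j(x_j^2+\xi_j^2)$. This gives (iii) with $\sigma_j=e^{-\lambda_j}$. Clearly (iii) implies (i).
\end{proof}

The next corollary extends the norm computations of \cite{Vi} from compact solution operators to all bounded ones.

\begin{corollary}\label{cor.norm}
The operator $\exp(-tP)$ is bounded if and only if $a$ is bounded below on $\R^{2n}$. In that case
\[
	\|\exp(-tP)\| = e^{-\min a}\prod_{\mu\in\Spec N,\ 0<\mu<1}\mu^{1/4},
\]
where eigenvalues are repeated for multiplicity. It is compact if and only if the quadratic part of $a$ is positive definite.
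\end{corollary}

\begin{proof}
If $\psi_X$ is the phase-space translate by $X$ of $\pi^{-n/4}e^{-x^2/2}$, then $\langle a^w\psi_X,\psi_X\rangle-a(X)$ is constant. So $a$ is bounded below if $a^w$ is. Conversely, if $a$ is bounded below, then by \cite[Thm.~21.5.3]{Ho85} a real affine canonical transformation brings it to the form
\[
	\min a+\frac12\sum_{j\leq k}\lambda_j(x_j^2+\xi_j^2)+\sum_{k<j\leq l}x_j^2, \qquad \lambda_j>0.
\]
Then $\inf\Spec a^w=\min a+\frac12\sum\lambda_j$, and the eigenvalues of $N$ in $(0,1)$ are the $e^{-2\lambda_j}$. The operator $e^{-a^w}$ is compact exactly when $k=n$.
\end{proof}

Condition \eqref{eq.condition} also has a geometric form, which is often easy to check.

\begin{corollary}\label{cor.geometric}
Condition \eqref{eq.condition} holds if and only if $K$ maps some positive Lagrangian to a positive one and some negative Lagrangian to a negative one. In particular, whatever the lower-order terms of $p$, it holds
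\begin{enumerate}[(i)]
\item for all $t\in\C$, if $q$ vanishes on a positive and on a negative Lagrangian;
\item for all $t\geq0$, if $\Re q\geq0$ on $\R^{2n}$.
\end{enumerate}
\end{corollary}

\begin{remark*}
Case (i) contains the supersymmetric operators of \cite{AV2}. By \cite[Thm.~1.1]{AV2}, the solution operators constructed there have a space $E_g$ as a core. They therefore agree with ours, and \eqref{eq.SVD} decomposes them at every complex time.
\end{remark*}

\begin{proof}
Given the two Lagrangians and $\lambda>0$, the Hermitian form
\[
	h((N+\lambda)X,Y) = h(KX,KY)+\lambda h(X,Y)
\]
is positive definite on one $n$-dimensional space and negative definite on another. It is thus nondegenerate, and $-\lambda\notin\Spec N$. Conversely, assume \eqref{eq.condition}, write $K=Ue^{-iH}$ and take $L$ from Lemma \ref{lem.Lagrangian}(i). Then $L$ and $KL$ are positive, while $L'=\overline{e^{-iH}L}$ and $KL'=U\overline L$ are negative.

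A Lagrangian on which $q$ vanishes is invariant under $H_q$, which gives (i). For (ii), if $X_t=K_tX$ then $\frac d{dt}h(X_t,X_t)=2(\Re q'')X_t\cdot\overline{X_t}\geq0$. So for $t\geq0$, $K_t$ preserves positivity and $K_t^{-1}$ preserves negativity.
\end{proof}

In \cite{AV1}, the solution operator is defined on its maximal domain in the Fock space $\mathcal F$ of entire functions in $L^2(\C^n,e^{-|z|^2})$. That definition makes no use of Gaussians, and it remains meaningful when terms $A_j^*A_k^*$ are added to the generator. We identify $L^2(\R^n)$ with $\mathcal F$ by the Bargmann transform, under which $A_j=\sqrt2\,\partial_{z_j}$ and $A_j^*=\sqrt2\,z_j$.

\begin{corollary}\label{cor.Fock}
Let $P=Mz\cdot\partial_z+Q(z)$, where $M$ is a complex matrix and $Q$ is a holomorphic quadratic form. For $t\in\C$, let
\[
	V_tv(z) = \exp\Big(-\int_0^tQ(e^{-sM}z)\,ds\Big)v(e^{-tM}z),
\]
with domain $\{v\in\mathcal F:V_tv\in\mathcal F\}$. If \eqref{eq.condition} holds, then $V_t=\pm\cU\exp(-a^w)$. Otherwise the domain of $V_t$ is $\{0\}$.
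\end{corollary}

\begin{proof}
For any entire $v$, the function $V_tv$ solves the equation with initial value $v$. The operator $P^*$ preserves the polynomials of degree at most $k$ for each $k$ and annihilates constants. So $g=e^{-x^2/2}$ is adapted to $(\overline p,\overline t)$, and the corresponding solution map is the matrix exponential $e^{-\overline tP^*}$ on polynomials.

For a polynomial $r$, the inner product $\langle v,r\rangle_{\mathcal F}$ involves finitely many Taylor coefficients of $v$. It thus makes sense for all entire $v$, and $\langle Pv,r\rangle=\langle v,P^*r\rangle$. It follows that $\langle V_tv,r\rangle=\langle v,e^{-\overline tP^*}r\rangle$. Hence $V_t$ is the adjoint of that solution map, and we apply Theorem \ref{thm.main} and \eqref{eq.adjoint}.
\end{proof}

Finally, we show that \eqref{eq.SVD} describes all solutions which remain in $L^2$, up to the first time at which \eqref{eq.condition} fails. By an \emph{$L^2$ solution} on $[0,t_1]$ we mean a weakly continuous $u:[0,t_1]\to L^2$ such that
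\[
	\langle u(t),\psi\rangle = \langle u_0,\psi\rangle-\int_0^t\langle u(s),P^*\psi\rangle\,ds, \qquad \psi\in\cS.
\]

\begin{corollary}\label{cor.Cauchy}
Let $t_*\in(0,\infty]$ be the first positive time at which \eqref{eq.condition} fails, and write $a_t$ for the polynomial \eqref{eq.def.a}. The signs of $T_t=\exp(-tP)$, $0\leq t<t_*$, can be chosen so that the following holds for all $t_1<t_*$ and $u_0\in L^2$. An $L^2$ solution on $[0,t_1]$ exists if and only if $u_0\in\Dom\exp(-a_t^w)$ for all $t\in[0,t_1]$ and
\[
	\sup_{0\leq t\leq t_1}\|\exp(-a_t^w)u_0\|<\infty.
\]
It is then unique, and $u(t)=T_tu_0$.
\end{corollary}

\begin{proof}
Fix $t_0\in[0,t_*)$. Let $g$ be adapted to $(\overline p,t_0)$ and $g'$ to $(p,t_0)$. Both remain adapted for $t$ in an interval $I$ which is a neighborhood of $t_0$ in $[0,t_*)$. By Theorem \ref{thm.main} and \eqref{eq.adjoint}, each of $T_tg'$ and $T_t^*g$ is, up to sign, a continuous family of Gaussians on $I$. We have $\langle T_tg',g\rangle=\langle g',T_t^*g\rangle$, and the inner product of two Gaussians is never zero. So a choice of signs makes one family continuous if and only if it makes the other continuous. This requirement is therefore independent of $g$ and $g'$, and together with $T_0=1$ it fixes the signs on $[0,t_*)$.

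For $\psi\in E_g$ and $t\in I$ we now have $\partial_tT_t^*\psi=-P^*T_t^*\psi=-T_t^*P^*\psi$, because $\overline p$ is invariant under its own flow. If $u(t)=T_tu_0$ is defined and bounded on $[0,t_1]$, it follows that $\partial_t\langle u(t),\psi\rangle=-\langle u(t),P^*\psi\rangle$ on $I\cap[0,t_1]$. Since $E_g$ is dense in $\cS$, $u$ is an $L^2$ solution.

Conversely, let $u$ be an $L^2$ solution. Shrink $I$ so that $g$ is also adapted to $(\overline p,r)$ for $|r|\leq|I|$. Let $R_r$ be the corresponding solution maps on $E_g$, chosen continuously with $R_0=1$. For $s,t\in I$, the Gaussian $R_{t-s}g$ is adapted to $(\overline p,s)$. By \eqref{eq.cocycle} and Theorem \ref{thm.main},
\[
	T_s^*R_{t-s}\psi = \pm T_t^*\psi, \qquad \psi\in E_g,
\]
with a sign independent of $\psi$. Taking $\psi=g$ and pairing with $g'$ shows that the sign is continuous in $t$, so it is $+$.

Now let $s,t\in I\cap[0,t_1]$, and suppose that $u_0\in\Dom T_s$ and $u(s)=T_su_0$. The function $r\mapsto\langle u(r),R_{t-r}\psi\rangle$ has zero derivative, so
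\[
	\langle u(t),\psi\rangle = \langle T_su_0,R_{t-s}\psi\rangle = \langle u_0,T_t^*\psi\rangle, \qquad \psi\in E_g.
\]
As $E_g$ is a core for $T_t^*$, we get $u_0\in\Dom T_t$ and $u(t)=T_tu_0$. The set of times at which this holds is thus open and closed in $[0,t_1]$, and it contains $0$. The supremum in the statement is finite because a weakly continuous function on $[0,t_1]$ is bounded.
\end{proof}

\section{Example details and remaining questions}

When $n=1$, the matrix $N$ has determinant one and real trace, so \eqref{eq.condition} says that $\delta:=\frac12\tr N>-1$. For $p=q$, Corollary \ref{cor.normal} gives a harmonic oscillator with $\cosh2\lambda=\delta$ when $\delta>1$, and a complex dilation with $\cos2\vartheta=\delta$ when $|\delta|<1$.

\begin{example}
We verify the claims of Example \ref{ex.intro}. For the rotated harmonic oscillator $P_\theta$ we have $H_q^2=-1$, so $K_t=\cosh t-i(\sinh t)H_q$. Since $\tr(\overline{H_q}H_q)=-2\cos2\theta$,
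\[
	\delta = |\cosh t|^2+|\sinh t|^2\cos2\theta = \cos(2\Im t)+2|\sinh t|^2\cos^2\theta.
\]
This exceeds $-1$ for every $t\in\C$. At $t=is$ with $s\in\R\setminus\pi\mathbb Z$ we find $\delta=1-2\sin^2\theta\sin^2s$. Up to unitary factors, the Schr\"odinger evolution $\exp(-isP_\theta)$ is therefore the complex dilation by the angle $\vartheta\in(0,\pi/2)$ given by
\[
	\sin\vartheta = |\sin\theta\sin s|.
\]
It has a complete system of eigenfunctions with unimodular eigenvalues, and yet its modulus has purely continuous spectrum $[0,\infty)$. So the harmonic oscillator form \eqref{eq.AV} cannot be kept even for elliptic generators.

For $q=\frac12(x+i\xi)^2$ we have $H_q^2=0$ and $\tr(\overline{H_q}H_q)=4$, so $\delta=1-2|t|^2$. The Gaussian $e^{-x^2/2}$ is adapted at all times. For $0<|t|<1$, the closed solution operator is, up to unitary factors, the complex dilation with $\sin\vartheta=|t|$. For $|t|\geq1$ we are in case (ii) of Theorem \ref{thm.main}: any two functions in $L^2(\R)$ can be simultaneously approximated by $u(0)$ and $u(t)$, where $u$ is a solution with values in the span of the Hermite functions.
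\end{example}

\begin{example}\label{ex.dilation}
The restrictions to $\cG$ in Theorem \ref{thm.rigid} and to $t<t_*$ in Corollary \ref{cor.Cauchy} cannot be dropped. Let $p=x\xi$, so that $P$ is self-adjoint. For real $t$ we have $N=\operatorname{diag}(e^{-2it},e^{2it})$, so $t_*=\pi/2$. The function
\[
	v(z,x) = e^{iz/2}\exp\left(-(\log x+iz)^2\right)1_{\{x>0\}}
\]
is an entire $\cS$-valued solution of $\partial_zv+Pv=0$. As in the proof of Theorem \ref{thm.main}, $(b\circ\kappa_z^{-1})^wv(z)=e^{-zP}b^wv(0)$, where $e^{-zP}$ is defined by the spectral theorem.

At $z=\pi/2$ we have $N=-1$. Nevertheless, the Schwartz functions $u=v(0)$ and $w=v(\pi/2)$ generate a space $\Gamma_0$ which lies in the graph of a closed operator. For $\pi/2<t<3\pi/2$, condition \eqref{eq.condition} holds again and $a_t=(t-\pi)x\xi$. But then
\[
	\|v(t)\| = e^{t^2}\|v(0)\| \neq e^{(t-\pi)^2}\|v(0)\| = \|\exp(-a_t^w)v(0)\|.
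\]
\end{example}

Two questions are not answered here. The first is to describe, for $t\geq t_*$, the solutions which stay in $L^2$ at all intermediate times. Example \ref{ex.dilation} shows that they need not follow the weak solution operator, whose Gaussian solutions may leave $L^2$ and return.

The second is to describe structurally the generators for which \eqref{eq.condition} holds at every complex time. Corollary \ref{cor.geometric}(i) does not exhaust them. For the Kolmogorov symbol $q=\xi_2^2+ix_2\xi_1$, the matrix $H_q$ is strictly triangular in the coordinates $(x_1,x_2,\xi_2,\xi_1)$, so $N$ is unipotent for all $t\in\C$. However, every nonzero $H_q$-invariant subspace contains the $x_1$-axis, so $q$ vanishes on no positive Lagrangian.

\begin{thebibliography}{99}

\bibitem{AV1}
A.~Aleman and J.~Viola, \emph{Singular-value decomposition of solution operators to model evolution equations}, arXiv:1409.1255.

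\bibitem{AV2}
A.~Aleman and J.~Viola, \emph{On weak and strong solution operators for evolution equations coming from quadratic operators}, J. Spectr. Theory \textbf{8} (2018); arXiv:1409.1262.

\bibitem{AB}
P.~Alphonse and J.~Bernier, \emph{Polar decomposition of semigroups generated by non-selfadjoint quadratic differential operators and regularizing effects}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023); arXiv:1909.03662.

\bibitem{BN}
D.~Belti\c{t}\u{a} and K.-H.~Neeb, \emph{Holomorphic extension of one-parameter operator groups}, arXiv:2304.09597.

\bibitem{Fo}
G.~B.~Folland, \emph{Harmonic Analysis in Phase Space}, Ann. of Math. Stud. 122, Princeton University Press, 1989.

\bibitem{Gi}
G.~Giacchi, \emph{A Schr\"odinger characterization of the oscillator semigroup}, arXiv:2608.25082.

\bibitem{GRT}
G.~Giacchi, L.~Rodino and D.~Tramontana, \emph{The metaplectic semigroup and its applications to time-frequency analysis and evolution operators}, arXiv:2601.22252.

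\bibitem{HMT}
N.~J.~Higham, C.~Mehl and F.~Tisseur, \emph{The canonical generalized polar decomposition}, SIAM J. Matrix Anal. Appl. \textbf{31} (2010), 2163--2180.

\bibitem{Ho85}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{Ho95}
L.~H\"ormander, \emph{Symplectic classification of quadratic forms, and general Mehler formulas}, Math. Z. \textbf{219} (1995), 413--449.

\bibitem{Howe}
R.~Howe, \emph{The oscillator semigroup}, Proc. Sympos. Pure Math. \textbf{48} (1988), 61--132.

\bibitem{KN}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{Kr}
B.~Kr\"otz, \emph{Domains of holomorphy for irreducible unitary representations of simple Lie groups}, Invent. Math. \textbf{172} (2008); arXiv:math/0608284.

\bibitem{KS}
B.~Kr\"otz and R.~J.~Stanton, \emph{Holomorphic extensions of representations: (I) automorphic functions}, Ann. of Math. \textbf{159} (2004); arXiv:math/0210111.

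\bibitem{KA}
F.~Kubo and T.~Ando, \emph{Means of positive linear operators}, Math. Ann. \textbf{246} (1980), 205--224.

\bibitem{LST}
C.~Lasser, R.~Schubert and S.~Troppmann, \emph{Non-Hermitian propagation of Hagedorn wavepackets}, arXiv:1507.02858.

\bibitem{Ne}
E.~Nelson, \emph{Analytic vectors}, Ann. of Math. \textbf{70} (1959), 572--615.

\bibitem{Ol}
G.~I.~Ol'shanskii, \emph{Invariant cones in Lie algebras, Lie semigroups, and the holomorphic discrete series}, Funct. Anal. Appl. \textbf{15} (1981), 275--285.

\bibitem{Vi}
J.~Viola, \emph{The elliptic evolution of non-self-adjoint degree-2 Hamiltonians}, arXiv:1701.00801.

\bibitem{Wi}
J.~Williamson, \emph{On the algebraic problem concerning the normal forms of linear dynamical systems}, Amer. J. Math. \textbf{58} (1936), 141--163.

\end{thebibliography}

\end{document}
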